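\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Vertices}{\mathcal V}
\newcommand{\Edges}{\mathcal E}
\newcommand{\Faces}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{slope}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm:Noether}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Noether's formula for tropical surfaces via Gauss--Bonnet}
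\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tropical Noether formula of L\'opez de Medrano,
Rinc\'on, and Shaw. We cut the surface into convex polygons and measure their
angles with a lattice version of the Euclidean angle, for which a full turn has
measure $12$. The formula then becomes the combinatorial Gauss--Bonnet identity.
The argument does not need a Delzant face structure, so it proves the formula for
every compact tropical surface, as conjectured by Shaw.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tropical manifold is a space glued from Bergman fans of matroids by integer
affine maps. L\'opez de Medrano, Rinc\'on, and Shaw attached
Chern--Schwartz--MacPherson (CSM) cycles to matroids in \cite{LRS20} and to
tropical manifolds in \cite{LRS23}. For a compact tropical surface with a Delzant
face structure, they showed that these cycles satisfy Noether's Formula
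\cite[Theorem 6.3]{LRS23}. In this paper we give a simpler proof of that theorem,
which also removes the hypothesis on face structures.

\begin{introthm}[Tropical Noether's Formula]
The topological Euler characteristic of every compact tropical surface $X$
satisfies
\[
12\,\chi(X)=\deg\bigl(\csm_0(X)+\csm_1(X)^2\bigr).
\]
\end{introthm}

To prove it, we assign to the cone spanned by a basis $u,w$ of $\Z^2$ the ``angle''
\[
\theta=3-\frac{\ip uw}{\ip uu}-\frac{\ip uw}{\ip ww}.
\]
In Section \ref{sec:angles} we check that $\theta$ is additive under subdivision.
Hence it is defined for all rational cones, and the exterior angles of a convex
polygon with rational slopes add up to $12$, whether or not the polygon is Delzant.
If $X$ is cut into such polygons, the angle defects at the vertices therefore add
up to $12\chi(X)$. Using a count of flats from Section \ref{sec:csm}, we show in
Section \ref{sec:Noether} that the defect at a vertex is the contribution of that
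vertex to $\csm_0(X)+\csm_1(X)^2$, up to one term for each adjacent edge. The
terms from the two ends of an edge cancel.

The proof in \cite{LRS23} constructs special sections of the normal bundles of the
boundary divisors, builds from them a smooth complete toric surface for each of
three types of faces, and sums the classical Noether formulas of these surfaces.
Its local input comes from \cite[Proposition 3.18]{Sha15} and from Poincar\'e
duality for tropical homology \cite{JRS18}. We use none of these steps, and take
only definitions from \cite{LRS23}. Proposition \ref{prop:local} below is the
identity in the sedentarity $0$ case of \cite[Lemma 6.5]{LRS23}, and we prove it
directly.

Theorem \ref{thm:Noether} was conjectured by Shaw \cite{Sha15}, who proved it for
surfaces built from toric ones by sums and modifications. It is also the
two-dimensional case of \cite[Conjecture 6.13]{LRS23}. In related work, Kontsevich
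and Soibelman proved a Gauss--Bonnet theorem for integral affine surfaces with
singular points \cite[Section 6.5]{KS06}, and Cartwright proved a Noether formula
for two-dimensional weak tropical complexes, which are glued from unimodular
triangles \cite[Proposition 1.3]{Car15}.

The function $\theta$ is not new: $(6-\theta)/12$ is the coefficient of a vertex
in the local lattice point formulas of Pommersheim--Thomas \cite{PT04} and
Berline--Vergne \cite[Section 1]{BV07}. The Gauss--Bonnet identity for complexes
with angles is also well known \cite{Ban67,BB96,MW02}. We prove the little that we
need about both. Our contribution is to combine them on a tropical surface, using
an unrelated inner product on each polygon.

\section{Preliminaries}

\subsection{Unimodular fans}\label{sec:fans}
A fan is \textbf{unimodular} if each cone is spanned by part of a lattice basis.
Every rational fan has a unimodular subdivision \cite[Section 2.6]{Ful93}. For a
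$2$-dimensional unimodular fan $\Sigma$, we write $\Edges(\Sigma)$ for its set of
rays, $\Faces(\Sigma)$ for its set of $2$-dimensional cones, and $u_\rho$ for the
primitive generator of a ray $\rho$. We write $\rho\sim\rho'$ if the two rays span
a cone in $\Faces(\Sigma)$. The \textbf{blowup} of this cone subdivides it along
$u_\rho+u_{\rho'}$. The following fact is standard.

\begin{lemma}\label{lem:blowup}
Every unimodular subdivision of a $2$-dimensional unimodular fan is obtained by a
sequence of blowups.
\end{lemma}

\begin{proof}
By induction on the number of new rays, it suffices to show that a non-trivial
unimodular subdivision of a unimodular cone $\cone(u,w)$ has a ray through $u+w$.
If there is no such ray, then $u+w=ap+bq$, where $p,q$ generate a cone of the
subdivision and $a,b$ are positive integers. Summing coordinates in the basis
$u,w$ gives $\{p,q\}=\{u,w\}$, so the subdivision is trivial.
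\end{proof}

The fan $\Sigma$ is balanced with weights $1$ if there are integers $b_\rho$ such
that
\begin{equation}\label{eq:b}
\sum_{\rho'\sim\rho}u_{\rho'}=b_\rho\,u_\rho
\qquad\text{for all }\rho\in\Edges(\Sigma).
\end{equation}
In this case, a function $f$ which is integer linear on each cone has a
\textbf{divisor} $\Div(f)$, the $1$-cycle whose weight on $\rho$ is
$\sum_{\rho'\sim\rho}f(u_{\rho'})-b_\rho f(u_\rho)$; see \cite{AR10}.

\subsection{Tropical surfaces and their boundary}\label{sec:surfaces}
Let $M$ be a loopless matroid on $\{1,\dots,n\}$, and set
$u_S=-\sum_{i\in S}e_i\in\R^n/\R(1,\dots,1)$. The \textbf{Bergman fan} $\B(M)$ has
one cone for each chain of non-empty proper flats, spanned by the corresponding
vectors $u_S$. It is unimodular and balanced with weights $1$.

Let $\T=\R\cup\{-\infty\}$. A \textbf{tropical surface} $X$ is a $2$-dimensional
tropical manifold in the sense of \cite[Definition 2.3]{LRS23}. Thus $X$ is a
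Hausdorff space with charts onto open subsets of spaces $\T^r\times\B(M)$, where
$\rk M=3-r$, and the transition maps are integer affine maps extended by
continuity. Near any of its points a Bergman fan looks like another Bergman fan
near the origin \cite[Corollary 4.4.8]{MS15}, and deleting parallel elements does
not change the fan up to isomorphism. Hence each $v\in X$ has a \textbf{centred
chart}, in which $v=(-\infty,\dots,-\infty;0)$ and $M$ is simple. The number $r$
for this chart is the \textbf{sedentarity} of $v$. We let $X_r$ be the set of
points of sedentarity $r$, and call $\partial X=X_1\cup X_2$ the
\textbf{boundary}. If $v\in X_1$ then $\B(M)$ is a tropical line, and we denote
its number of rays by $q_v$. If $v\in X_2$ then the local model is $\T^2$.

At a point of $\partial X$, call a coordinate of a chart \textbf{infinite} if its
value is $-\infty$, and \textbf{finite} otherwise. A transition map expresses
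finite coordinates in terms of finite ones. Its coefficients between infinite
coordinates form a non-negative integer matrix with a non-negative integer
inverse, which is a permutation matrix. So, up to order, the infinite coordinates
of two charts differ by integer affine functions of the finite ones.

\subsection{Intersections of cycles}\label{sec:intersections}
We use the intersection product of \cite[Section 2.4]{LRS23} and
\cite[Section 3.5]{Sha15}. If $f$ is a piecewise integer affine function on a
$1$-cycle $A$, the multiplicity of a point in $\Div_A(f)$ is the weighted sum of
the outgoing slopes of $f$ there. If a $1$-cycle $D$ is locally the divisor of a
real-valued function $f$, then $D\cdot A$ is locally $\Div_A(f)$.

The boundary, with weights $1$, is a $1$-cycle. Its equation in a chart $\alpha$
is the sum $f_\alpha$ of the coordinates of the factor $\T^r$. This function is
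not real-valued, but the differences $f_\alpha-f_\beta$ extend to real-valued
integer affine functions, and so define a line bundle. A \textbf{section} $s$ of
this bundle is a family of real-valued piecewise integer affine functions with
$s_\alpha-s_\beta=f_\alpha-f_\beta$. Sections exist \cite[Proposition 4.6]{JRS18},
and by definition any one of them gives
\begin{equation}\label{eq:selfint}
\deg(\partial X\cdot\partial X)=\deg\Div_{\partial X}(s).
\end{equation}

\section{CSM cycles of tropical surfaces}\label{sec:csm}

In this section we compute $\csm_0(X)+\csm_1(X)^2$ at points of sedentarity $0$.
The beta invariant of a matroid with characteristic polynomial $\chi_M$ is
$\beta(M)=(-1)^{\rk M-1}\chi_M'(1)$. For a loopless matroid it equals $1$ in rank
$1$, and $q-2$ in rank $2$ if there are $q$ parallel classes. For surfaces,
\cite[Definitions 3.1, 3.2, and 3.4]{LRS23} therefore read as follows.

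\begin{defi}
Let $C$ be the closure of the $1$-cycle in $X_0$ which has weight $2-q$ on every
segment along which $q$ half-planes of $X$ meet. Then $\csm_1(X)=C+\partial X$.
The multiplicity of a point $v$ in $\csm_0(X)$ is $\beta(M)$ if $v\in X_0$ and $M$
is the matroid of a centred chart, $2-q_v$ if $v\in X_1$, and $1$ if $v\in X_2$.
\end{defi}

Let $m_v$ denote the multiplicity of $v$ in $\csm_0(X)+C^2+2\,C\cdot\partial X$,
so that
\begin{equation}\label{eq:total}
\deg\bigl(\csm_0(X)+\csm_1(X)^2\bigr)
=\sum_{v\in X}m_v+\deg(\partial X\cdot\partial X).
\end{equation}
The cycle $C$ avoids $X_2$. Near $v\in X_1$ it is $\T\times\{0\}$ with weight
$2-q_v$, which is the divisor of a function of the finite coordinates. So $v$ has
multiplicity $0$ in $C^2$ and $2-q_v$ in $C\cdot\partial X$. Hence
\begin{equation}\label{eq:mboundary}
m_v=3(2-q_v)\quad\text{for }v\in X_1,
\qquad\qquad m_v=1\quad\text{for }v\in X_2.
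\end{equation}

\begin{prop}\label{prop:local}
Let $v\in X_0$, let $M$ be the matroid of a chart centred at $v$, and let $\Sigma$
be any unimodular subdivision of $\B(M)$. Then
\begin{equation}\label{eq:local}
m_v=12-6|\Edges(\Sigma)|+3|\Faces(\Sigma)|+\sum_{\rho\in\Edges(\Sigma)}b_\rho .
\end{equation}
\end{prop}

\begin{proof}
A blowup adds one cone and one ray. The new ray has $b_\rho=1$, and $b_\rho$
increases by $1$ for each of its two neighbours. The right-hand side thus changes
by $-6+3+3=0$, and by Lemma \ref{lem:blowup} we may assume $\Sigma=\B(M)$.

Suppose $M$ has $n$ elements and $\ell$ flats of rank $2$, which we call lines.
Let $d_i$ be the number of lines through the element $i$, and put
$I=\sum_i d_i=\sum_L|L|$. The lines through $i$ partition the other elements, so
\[
\sum_{i\in L}u_i=u_L\qquad\text{and}\qquad\sum_{L\ni i}u_L=(d_i-1)\,u_i .
\]
Thus $b_L=1$ and $b_i=d_i-1$, and the right-hand side of \eqref{eq:local} is
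\begin{equation}\label{eq:count}
12-6(n+\ell)+3I+(\ell+I-n)=12-7n-5\ell+4I.
\end{equation}

For the left-hand side, we have
$\chi_M(\lambda)=\lambda^3-n\lambda^2+(I-\ell)\lambda+\text{const}$, and so
\[
\beta(M)=3-2n-\ell+I.
\]
As in \cite{FR13,Rau20}, we obtain an equation for $C$ from the rank function. Put
$a(S)=3$ if $1\in S$ and $a(S)=0$ otherwise, and let $f$ be linear on each cone
with $f(u_S)=a(S)-\rk S$. We have $\sum_{i\in L}a(i)=a(L)$ and
$\sum_{L\ni i}a(L)=(d_i-1)a(i)+3$. Therefore $\Div(f)$ has weight $2-|L|$ on the
ray of $L$, and weight $3-2d_i+(d_i-1)=2-d_i$ on the ray of $i$. This says that
$\Div(f)=C$, so the multiplicity of $v$ in $C^2$ is
\begin{align*}
\sum_i(2-d_i)f(u_i)+\sum_L(2-|L|)f(u_L)
&=3\Bigl(2-\sum_{L\ni 1}(|L|-1)\Bigr)-(2n-I)-2(2\ell-I)\\
&=9-5n-4\ell+3I,
\end{align*}
where we used $\sum_{L\ni1}(|L|-1)=n-1$. Adding $\beta(M)$ gives \eqref{eq:count}.
\end{proof}

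\section{Lattice angles}\label{sec:angles}

We equip $\R^2$ with its standard lattice and inner product. A \textbf{sector} is
a finite union of $2$-dimensional rational cones in $\R^2$.

\begin{lemma}\label{lem:angle}
There is a real-valued function $\theta$ on sectors, additive under subdivision,
such that for every basis $u,w$ of $\Z^2$
\begin{equation}\label{eq:theta}
\theta(\cone(u,w))=3-\frac{\ip uw}{\ip uu}-\frac{\ip uw}{\ip ww}.
\end{equation}
Its value is $3$ on a coordinate quadrant, $6$ on any rational half-plane, and
$12$ on $\R^2$.
\end{lemma}

\begin{proof}
Write $\theta(u,w)$ for the right-hand side of \eqref{eq:theta}. If $z=u+w$ then
\[
\theta(u,z)+\theta(z,w)
=6-\frac{\ip uz}{\ip uu}-\frac{\ip wz}{\ip ww}-\frac{\ip{u+w}{z}}{\ip zz}
=\theta(u,w).
\]
Define $\theta$ of a sector by summing over the cones of a unimodular fan
supported on it. Two such fans have a common unimodular subdivision, so by Lemma
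\ref{lem:blowup} they give the same sum. Additivity follows. A half-plane is
subdivided into unimodular cones $\cone(u,w)$ and $\cone(-u,w)$, and
$\theta(u,w)+\theta(-u,w)=6$. The other two values are now clear.
\end{proof}

A \textbf{polygon} is the closure $P\subset\T^2$ of a $2$-dimensional convex
polyhedron in $\R^2$ whose sides have rational slopes and whose recession cone is
a face of $\R^2_{\le0}$. It is compact, and it has zero, one, or two sides at
infinity. For large $R$, the truncation $P\cap[-R,\infty)^2$ is an ordinary convex
polygon, in which each corner of $P$ at infinity has been replaced by a corner
with sides parallel to the two axes. If $v\in\R^2$ lies on a side of $P$, we let
$\theta_v(P)$ be the value of $\theta$ on the sector of directions from $v$ into
$P$. This is $6$ if $v$ is not a corner. For a corner at infinity we set
$\theta_v(P)=3$.

\begin{lemma}\label{lem:polygon}
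For every polygon $P$ we have $\sum_v\bigl(6-\theta_v(P)\bigr)=12$, where $v$ runs
over the corners of $P$.
\end{lemma}

\begin{proof}
By truncating, we may assume $P\subset\R^2$. Orient the sides cyclically. If $p$
and $p'$ are the directions of the sides entering and leaving $v$, then the sector
of $P$ at $v$ is $\cone(-p,p')$. Together with $\cone(p,p')$ it forms a
half-plane, so $6-\theta_v(P)=\theta(\cone(p,p'))$. As $v$ varies, the cones
$\cone(p,p')$ subdivide $\R^2$.
\end{proof}

\section{Tropical Noether's Formula}\label{sec:Noether}

From now on $X$ is a compact tropical surface. In place of a face structure we use
the following weaker notion, in which corners need not be unimodular and polygons
need not meet side to side.

\begin{defi}
A \textbf{tile} is a subset $F\subset X$ together with a homeomorphism from a
polygon onto $F$ which is extended integer affine in charts, preserves
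sedentarity, and identifies $\Z^2$ with the lattice of integer vectors tangent to
$F$. We require that the \textbf{interior} of $F$, meaning the complement of its
sides, be open in $X$. A \textbf{tiling} is a finite cover of $X$ by tiles with
disjoint interiors.
\end{defi}

A tile inherits coordinates, an inner product, and angles from its polygon. We ask
for no compatibility between the inner products of different tiles. Since
sedentarity and the lattice are preserved, the infinite coordinates of a tile at a
point of $\partial X$ agree with those of any chart, up to order and up to adding
affine functions of the finite coordinates.

\begin{thm}[Tropical Noether's Formula]\label{thm:Noether}
The topological Euler characteristic of every compact tropical surface $X$
satisfies
\[
12\,\chi(X)=\deg\bigl(\csm_0(X)+\csm_1(X)^2\bigr).
\]
\end{thm}

The $2$-dimensional cells of a Delzant face structure already form a tiling, so
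the first lemma is needed only to go beyond \cite[Theorem 6.3]{LRS23}.

\begin{lemma}\label{lem:tiling}
Every compact tropical surface has a tiling.
\end{lemma}

\begin{proof}
In a centred chart, take the product of $[-\infty,-R]^r$ with the simplex spanned
by $0$ and the vectors $\varepsilon u_\rho$ of a maximal cone of $\B(M)$. For $R$
large and $\varepsilon$ small these products are tiles, and they cover a
neighbourhood of the centre. By compactness, $X$ is covered by finitely many tiles
$P_1,\dots,P_N$. Let $\Gamma$ be the union of all their sides.

The set $\Gamma\cap P_i$ is a finite union of points and segments of rational
slope, because this holds locally in charts and $P_i$ is compact. A side not
contained in $\partial X$ can reach $\partial X$ only at a point of $X_1$. So in
the coordinates $x,y$ of $P_i$, each of the unbounded segments meeting $X_0$ is a
half-line parallel to an axis. Cut $P_i$ along the lines containing these
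half-lines, and along $x=-R'$ and $y=-R'$. For large $R'$, the remaining points
and segments of $\Gamma\cap P_i\cap X_0$ lie in the bounded pieces. Cut the
bounded pieces along lines of rational slope containing them.

This divides $P_i$ into tiles whose interiors avoid $\Gamma$. Each of these
interiors is connected, so for every $j$ it is either contained in $P_j$ or
disjoint from it. Keep those tiles of $P_i$ whose interiors are disjoint from
$P_1\cup\dots\cup P_{i-1}$. The tiles kept for $i=1,\dots,N$ form a tiling.
\end{proof}

Fix a tiling of $X$. No tile meets the interior of another, since interiors are
open and every tile is the closure of its interior. A point of $X_2$ is thus a
corner of exactly one tile. A tile containing a point $v\in X_1$ contains the germ
of the segment $\T\times\{0\}$ of a centred chart. If this segment runs through
the interior of the tile, then no other tile contains $v$, so $q_v=2$ and $m_v=0$.
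Otherwise $v$ is a corner of every tile containing it, and there are $q_v$ such
tiles.

As in the proof of Lemma \ref{lem:tiling}, two sides meet in finitely many points
and segments. We take as \textbf{vertices} all corners of tiles, together with
finitely many further points of $X_0$ on the sides. We choose these so that the
sides become unions of \textbf{edges} meeting only at vertices, and so that every
point with $m_v\ne0$ is a vertex. This makes $X$ a finite cell complex, with sets
of vertices, edges, and tiles $\Vertices$, $\Edges$, and $\Faces$. Let $\Edges(v)$
and $\Faces(v)$ be the sets of edges and tiles containing a vertex $v$. By the
previous paragraph,
\begin{equation}\label{eq:valence}
\bigl(|\Edges(v)|,|\Faces(v)|\bigr)=
\begin{cases}
(q_v+1,\,q_v)&\text{if }v\in X_1,\\
(2,\,1)&\text{if }v\in X_2.
\end{cases}
\end{equation}

The \textbf{curvature} of a vertex $v$ is the angle defect
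\[
\kappa(v)=12-6|\Edges(v)|+\sum_{F\in\Faces(v)}\bigl(6-\theta_v(F)\bigr).
\]
Every edge has two ends, so Lemma \ref{lem:polygon} gives the Gauss--Bonnet
identity
\begin{equation}\label{eq:GB}
\sum_{v\in\Vertices}\kappa(v)=12|\Vertices|-12|\Edges|+12|\Faces|=12\,\chi(X).
\end{equation}

We next define the edge terms. Let $e\not\subset\partial X$ be an edge with an end
$v$, and let $u=u_v(e)$ be the primitive integer vector along $e$ pointing away
from $v$. For a tile $F\supset e$, complete $u$ to a basis of the lattice of $F$
by a vector $w$ pointing into $F$. Using the inner product of $F$, define the
normal vector
\begin{equation}\label{eq:normal}
n_F(e)=w-\frac{\ip uw}{\ip uu}\,u .
\end{equation}
It depends neither on the choice of $w$ nor on the end $v$. By the balancing
condition along $e$, there is a number $\gamma_v(e)$ such that
\begin{equation}\label{eq:gamma}
\sum_{F\supset e}n_F(e)=\gamma_v(e)\,u_v(e).
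\end{equation}
In any chart these vectors are locally constant along $e$, so $\gamma_v(e)$ can be
computed at any interior point of $e$. Passing to the other end $v'$ only reverses
$u_v(e)$, and hence $\gamma_{v'}(e)=-\gamma_v(e)$. Let $\gamma(v)$ be the sum of
the $\gamma_v(e)$ over all $e\in\Edges(v)$ not contained in $\partial X$. Then
\begin{equation}\label{eq:cancel}
\sum_{v\in\Vertices}\gamma(v)=0.
\end{equation}

\begin{lemma}\label{lem:interior}
Every vertex $v\in X_0$ satisfies $m_v=\kappa(v)+\gamma(v)$.
\end{lemma}

\begin{proof}
In a chart centred at $v$, choose a unimodular subdivision $\Sigma$ of $\B(M)$
with a ray along each edge in $\Edges(v)$. Then $\Sigma$ subdivides the sectors of
the tiles at $v$. Every other ray of $\Sigma$ lies inside one of these sectors and
raises its number of pieces by one, so
\begin{equation}\label{eq:link}
|\Edges(\Sigma)|-|\Faces(\Sigma)|=|\Edges(v)|-|\Faces(v)|.
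\end{equation}

Give each cone in $\Faces(\Sigma)$ the inner product of its tile. In Equation
\eqref{eq:b}, split each $u_{\rho'}$ into a multiple of $u_\rho$ and a normal
vector, as in \eqref{eq:normal}. If $\rho$ runs along an edge $e$, the normal
vectors add up to $\gamma_v(e)u_\rho$. If $\rho$ lies inside a tile, there are two
normal vectors and they are opposite. Summing over $\rho$ and then grouping the
terms by cones, we obtain from Lemma \ref{lem:angle}
\[
\sum_\rho b_\rho
=\gamma(v)+\sum_\rho\sum_{\rho'\sim\rho}
\frac{\ip{u_\rho}{u_{\rho'}}}{\ip{u_\rho}{u_\rho}}
=\gamma(v)+3|\Faces(\Sigma)|-\sum_{F\in\Faces(v)}\theta_v(F).
\]
Proposition \ref{prop:local} now gives
\[
m_v=12-6|\Edges(\Sigma)|+6|\Faces(\Sigma)|
-\sum_{F\in\Faces(v)}\theta_v(F)+\gamma(v),
\]
which is $\kappa(v)+\gamma(v)$ by \eqref{eq:link}.
\end{proof}

On the boundary, the edge terms account for the self-intersection of $\partial X$.

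\begin{lemma}\label{lem:boundary}
We have
\[
\sum_{v\in\Vertices\cap\partial X}m_v+\deg(\partial X\cdot\partial X)
=\sum_{v\in\Vertices\cap\partial X}\bigl(\kappa(v)+\gamma(v)\bigr).
\]
\end{lemma}

\begin{proof}
All angles at boundary vertices equal $3$. By \eqref{eq:mboundary} and
\eqref{eq:valence}, we have $\kappa(v)=m_v$ for $v\in X_1$, while
$\kappa(v)=m_v+2$ and $\gamma(v)=0$ for $v\in X_2$. So we must show that
\begin{equation}\label{eq:goal}
\deg(\partial X\cdot\partial X)=2|X_2|+\sum_{v\in\Vertices\cap X_1}\gamma(v).
\end{equation}

Let $f_\alpha$ and $s_\alpha$ be as in Section \ref{sec:intersections}. An edge
$e\subset\partial X$ is a side of a unique tile. Call the coordinates of this tile
$x_e,y_e$, where $y_e=-\infty$ on $e$. Near an interior point of $e$, the
difference $f_\alpha-y_e$ is an affine function of $x_e$. Therefore
\[
t_e=s_\alpha-(f_\alpha-y_e)
\]
is a function on the interior of $e$ which is independent of $\alpha$ and has the
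same divisor there as $s$. The degree of this divisor is the total change of slope
of $t_e$, which is minus the sum of the outgoing slopes of $t_e$ at the two ends
of $e$. Write $\slope_{v,e}$ for the outgoing slope at $v$ along $e$, and let
$\alpha(v)$ be a chart centred at $v$. Then \eqref{eq:selfint} becomes
\[
\deg(\partial X\cdot\partial X)
=\sum_{(v,e)}\slope_{v,e}(s_{\alpha(v)}-t_e)
=\sum_{(v,e)}\slope_{v,e}(f_{\alpha(v)}-y_e),
\]
where the sums run over the edges $e\subset\partial X$ and their ends $v$.

If $v\in X_2$ then $f_{\alpha(v)}-y_e=x_e+\text{const}$, so each of the two edges
at $v$ contributes $1$. If $v\in X_1$, let $e_0$ be the edge at $v$ not contained
in $\partial X$. In the tile $F$ of a boundary edge $e$ at $v$, the edge $e_0$ is
parallel to the $y_e$-axis. Hence $n_F(e_0)$ is the unit vector along the
$x_e$-axis pointing into $F$, and
$\slope_{v,e}(f_{\alpha(v)}-y_e)=df_{\alpha(v)}(n_F(e_0))$. By \eqref{eq:gamma},
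these slopes add up to $\gamma(v)\,df_{\alpha(v)}(u_v(e_0))=\gamma(v)$. This
proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Noether}]
By Equation \eqref{eq:total} and Lemmas \ref{lem:interior} and \ref{lem:boundary},
\[
\deg\bigl(\csm_0(X)+\csm_1(X)^2\bigr)
=\sum_{v\in\Vertices}\kappa(v)+\sum_{v\in\Vertices}\gamma(v).
\]
The first sum is $12\chi(X)$ by \eqref{eq:GB}, and the second is $0$ by
\eqref{eq:cancel}.
\end{proof}

We end with two examples. The first is a polygon which cannot occur in a Delzant
face structure. The second recovers the toric identity on which the proof in
\cite{LRS23} is based.

\begin{exa}
The triangle with corners $(0,0)$, $(2,0)$, $(0,1)$ has angle $3$ at $(0,0)$ and
angle $3-2-\frac25=\frac35$ at $(2,0)$. Its sector at $(0,1)$ is not unimodular.
Subdividing it along $(1,-1)$ gives the angle $\frac32+\frac9{10}=\frac{12}5$. The
three angles add up to $6$, the measure of a half-plane.
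\end{exa}

\begin{exa}
Let $\Sigma$ be a complete unimodular fan in $\R^2$ with $N$ rays, and tile its
tropical toric surface by the closures of the $2$-dimensional cones. In its own
coordinates each tile is a quadrant. At the origin we therefore have
$\kappa(0)=12-3N$ and $\gamma(0)=\sum_\rho b_\rho$, while $m_0=0$. Lemma
\ref{lem:interior} reads $3N-\sum_\rho b_\rho=12$, which is Noether's Formula for
the complex toric surface of $\Sigma$ \cite[Section 2.5]{Ful93}.
\end{exa}

\begin{thebibliography}{LRS23}

\bibitem[AR10]{AR10}
L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory},
Math. Z. \textbf{264} (2010), 633--670.

\bibitem[BB96]{BB96}
W.~Ballmann and S.~Buyalo, \emph{Nonpositively curved metrics on $2$-polyhedra},
Math. Z. \textbf{222} (1996), 97--134.

\bibitem[Ban67]{Ban67}
T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra},
J. Differential Geometry \textbf{1} (1967), 245--256.

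\bibitem[BV07]{BV07}
N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin formula for polytopes},
Mosc. Math. J. \textbf{7} (2007), 355--386.

\bibitem[Car15]{Car15}
D.~Cartwright, \emph{Combinatorial tropical surfaces}, arXiv:1506.02023.

\bibitem[FR13]{FR13}
G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and
cycle intersections}, Collect. Math. \textbf{64} (2013), 185--210.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies,
vol.~131, Princeton University Press, 1993.

\bibitem[JRS18]{JRS18}
P.~Jell, J.~Rau, and K.~Shaw, \emph{Lefschetz $(1,1)$-theorem in tropical
geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018).

\bibitem[KS06]{KS06}
M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean
analytic spaces}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser,
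2006, pp.~321--385.

\bibitem[LRS20]{LRS20}
L.~L\'opez de Medrano, F.~Rinc\'on, and K.~Shaw,
\emph{Chern--Schwartz--MacPherson cycles of matroids},
Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 1--27.

\bibitem[LRS23]{LRS23}
L.~L\'opez de Medrano, F.~Rinc\'on, and K.~Shaw,
\emph{Chern classes of tropical manifolds}, arXiv:2309.00229.

\bibitem[MS15]{MS15}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry},
Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem[MW02]{MW02}
J.~McCammond and D.~Wise, \emph{Fans and ladders in small cancellation theory},
Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem[PT04]{PT04}
J.~Pommersheim and H.~Thomas, \emph{Cycles representing the Todd class of a toric
variety}, J. Amer. Math. Soc. \textbf{17} (2004), 983--994.

\bibitem[Rau20]{Rau20}
J.~Rau, \emph{The tropical Poincar\'e--Hopf theorem}, arXiv:2007.11642.

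\bibitem[Sha15]{Sha15}
K.~Shaw, \emph{Tropical surfaces}, arXiv:1506.07407.

\end{thebibliography}

\end{document}
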